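# A short proof of Wu's theorem on incompressible surfaces in plat complements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu showed that, under mild conditions on a $2n$-plat projection of a link, tubing a vertical sphere gives a closed essential surface in the link exterior. We give a short proof, by showing that the groups of the tangles on the two sides of the sphere are freely indecomposable.

&nbsp;

A $2n$-plat projection of a link $L\subset S^3$ has $2n$ vertical strands, with strands $2j-1$ and $2j$ joined at the top and at the bottom, and an odd number $m=2k-1$ of rows of twist boxes. An odd row has boxes on the pairs of strands $(2,3),\dots,(2n-2,2n-1)$, and an even row on the pairs $(1,2),\dots,(2n-1,2n)$. The $j$-th box of row $i$ holds $a_{ij}$ half twists, counted with sign. Finkelstein and Moriah [FM1, FM2] found closed incompressible surfaces in the exterior $E(L)$ when $n\ge3$, $m\ge5$ and all $|a_{ij}|\ge3$. Wu [Wu] simplified their proof and weakened the hypotheses to those of Theorem 1 below. When all $|a_{ij}|\ge 3$, Lazarovich, Moriah, Pinsky and Purcell [LMPP, Theorem 3.3] have another proof that the underlying planar surfaces are essential, based on the hyperbolicity theorem of [LMP].

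This note proves Wu's theorem in full from two observations. The leftmost tangle has a one-relator group which is not a free product. Adding a box amalgamates a free group of rank two along a noncyclic subgroup, and this cannot create a free splitting.

We use the terminology of [Wu]. An *allowable path* is an arc $\alpha$ which descends through the plat, misses the boxes, has a box of every row on each side, and meets the diagram in $m+1$ points. It is determined by the numbers $g_i$ of strands on its left in row $i$, and these are subject only to
$$g_i\equiv i \pmod 2,\qquad 2\le g_i\le 2n-2,\qquad |g_{i+1}-g_i|=1. \tag{1}$$
Close up $\alpha$ outside the diagram, and cap the resulting circle in front of and behind the projection plane. This gives an *allowable sphere* $S$. The planar surface $P=S\cap E(L)$ divides $E(L)$ into two tangle exteriors, $X=X(\alpha)$ on the left and $X'$ on the right. Let $F$ and $F'$ be the components of $\partial X$ and $\partial X'$ that contain $P$. They have genus $k$, and we push them into the interiors of $X$ and $X'$ when viewing them as surfaces in $E(L)$. A closed surface is *essential* if it is incompressible and not boundary parallel.

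**Theorem 1** (Wu). *Let $L$ have a $2n$-plat projection with $n\ge3$. Assume that $a_{ij}\ne0$ for every box not at an end of its row, and that $|a_{ij}|\ge3$ for both end boxes of every odd row. Then $E(L)$ is irreducible, and for every allowable sphere the surfaces $F$ and $F'$ are essential in $E(L)$.*

*Remark.* (1) Two geometric steps come from [Wu]: untwisting the even rows of the leftmost tangle, and moving the sphere across one box at a time. Wu then checks at each gluing that a surface is incompressible and $\partial$-incompressible. This takes a quoted lemma on disks in rational tangle exteriors, separate arguments for boxes with one, two, or more crossings, and a further argument for the region between $F$ and $F'$. None of these is needed here. We do not revisit Wu's corollary on Dehn surgery.

(2) The ideas behind Lemma 3 are known in group theory. They are Whitehead's cut vertex argument [Wh], in the language of lines in trees used by Cashen and Macura [CM], and the outermost vertex argument in Wilton's variant [Wi, Theorem 18] of a theorem of Shenitzer. We prove the lemma directly and do not use these results.

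(3) Our main tools are van Kampen's theorem, the loop theorem [He], the basic structure of amalgams and graphs of spaces, and the Kurosh subgroup theorem [SW]. The last says that a subgroup $H$ of $A*A'$ is a free product of $H\cap A$, a free group, and subgroups of conjugates of $A$ and $A'$.

&nbsp;

Call a group *indecomposable* if it is neither cyclic nor a free product of two nontrivial groups. We need two lemmas about such groups.

**Lemma 2.** *Let $\Gamma$ be generated by subgroups $G$ and $H$. If $G$ is indecomposable, and the only free factor of $H$ containing $G\cap H$ is $H$ itself, then $\Gamma$ is indecomposable.*

*Proof.* Since $\Gamma$ contains $G$, it is not cyclic. Suppose $\Gamma=A*A'$. By Kurosh's theorem we may assume, after conjugating the splitting, that $G\subset A$. Then $H\cap A$ is a free factor of $H$ containing $G\cap H$. Hence $H\subset A$, and $A=\Gamma$. ∎

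The condition on $H$ holds if $H$ is free of rank two and $G\cap H$ is not cyclic. It also holds if $H$ is not a nontrivial free product and $G\cap H\neq1$.

**Lemma 3.** *Let $k\ge2$, $U=c_1^{u_1}\cdots c_k^{u_k}$ and $V=c_1^{v_1}\cdots c_k^{v_k}$, where $u_i,v_i\ge1$ and $u_i+v_i\ge3$ for all $i$. Then, for either sign, the group*
$$G=\langle\, x,c_1,\dots,c_k\mid xV=Ux^{\pm1}\,\rangle$$
*is indecomposable.*

*Proof.* The abelianization has rank at least $k$, so $G$ is not cyclic.

The presentation complex consists of a wedge of circles $c_1,\dots,c_k$ and a band, namely the 2-cell with its two $x$-sides identified. The band is an annulus attached along $U$ and $V$, or a Möbius band attached along $UV$. These loops are essential in the wedge. Hence the universal cover is made of disjoint copies of the Cayley tree of the free group on the $c_i$, which we call *sheets*, joined by strips $\mathbb R\times I$. The graph with a vertex for each sheet and an edge for each strip is a tree. Each side of a strip is a bi-infinite geodesic in a sheet, and we call these geodesics *lines*.

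The attaching loops contain both $c_ic_i$ and $c_ic_{i+1}$, for every $i$ mod $k$. So at each vertex the incoming $c_i$-edge is continued by one line along the outgoing $c_i$-edge, and by another along the outgoing $c_{i+1}$-edge. Therefore:

($*$) *The $2k$ edges of a sheet at any vertex can be arranged in a cycle so that any two consecutive edges lie on a common line.*

Suppose $G=A*A'$ with both factors nontrivial. The vertices of the cover are the elements of $G$. Color an element black if its normal form begins in $A$, and white otherwise. Both colors occur infinitely often. For a generator $s$, the colors of $g$ and $gs$ can differ only if all of $g$ cancels in the product $gs$, which happens for finitely many $g$. Thus only finitely many edges join different colors.

Call an infinite subgraph *mixed* if it has infinitely many vertices of each color. Otherwise it has a *prevailing* color. A strip is eventually monochrome in each direction, so its two sides are either both mixed or have the same prevailing color. All but finitely many sheets are monochrome. If no sheet were mixed, all sheets would have the same prevailing color, and the other color would occur only finitely often. So the mixed sheets form a finite nonempty set. Choose an outermost one, that is, a mixed sheet $\tau$ with at most one mixed neighbor. Then $\tau$ contains at most one mixed line.

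Choose a root for $\tau$, on the mixed line if there is one. Let $\tau_v$ be the subtree spanned by a vertex $v$ and its descendants. It is monochrome when $v$ is far from the root, so there is a farthest $v$ for which $\tau_v$ is mixed. For each child $w$ of $v$ the subtree $\tau_w$ has a prevailing color, and this color is the same for two children on a common unmixed line.

Such lines chain all the children of $v$ together. Indeed, if $v$ is the root, the cycle in ($*$) loses at most the one link given by the mixed line. Otherwise it loses only the edge to the parent, because a line through two children of $v$ misses the root and so is unmixed. In both cases the rest of the cycle is connected. Hence all the $\tau_w$ have the same prevailing color, and $\tau_v$ is not mixed. This is a contradiction. ∎

We now turn to the link $L$ of Theorem 1. The next lemma is the usual passage from groups to surfaces.

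**Lemma 4.** *If $\pi_1X$ is indecomposable, then $F$ and $P$ are $\pi_1$-injective in $X$.*

*Proof.* If $F$ is not, the loop theorem gives a compressing disk for $F$ in $X$. A nonseparating disk splits off a free factor $\mathbb Z$ from $\pi_1X$. A separating disk cuts $X$ into two pieces, each with a boundary component of positive genus and hence with nontrivial fundamental group. Both contradict the hypothesis.

The curves of $\partial P$ are meridians, so they are nonzero in $H_1(E(L))$ and bound no disks in $F$. Therefore $\pi_1P$ injects into $\pi_1F$. ∎

Let $W$ be the exterior of the two strings in a box with $t$ half twists. Orient the strings downward, and let $x,y,x'$ be the Wirtinger meridians at the upper left, upper right and lower left ends. The group $\pi_1W$ is free on $x$ and $c=xy$. Passing a crossing preserves the product $c$ of the left and right meridians, and changes the left meridian $z$ to $cz^{-1}$ or $z^{-1}c$, according to the sign of the crossing. With the corresponding sign convention for $t$, this gives
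$$x'=c^{\lceil t/2\rceil}\;x^{(-1)^t}\;c^{-\lfloor t/2\rfloor}. \tag{2}$$

**Lemma 5.** *If $m\ge3$ and $\alpha$ is the leftmost allowable path, $(g_i)=(3,2,3,\dots,2,3)$, then $\pi_1X(\alpha)$ is indecomposable.*

*Proof.* The tangle on the left of $S$ contains the first box of each row. At an even row a horizontal disk meets the tangle only in the two strings of that box. We can therefore remove the half twists of the box by turning over the part of the ball below it the required number of times. Doing so at all even rows leaves a necklace of the $k$ boxes from the odd rows. The two inner ends of each box are joined to the neighboring boxes, and the two outer ends run straight to $S$. A twist box is unchanged by turning it over or upside down, so we may regard the inner side of each box as its left side.

Number the boxes around the necklace, and let $t_1,\dots,t_k$ be their twist numbers. By (2), the Wirtinger presentation reduces to generators $x_i,c_i$ and relations
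$$x_{i-1}=c_i^{\lceil t_i/2\rceil}\;x_i^{\pm1}\;c_i^{-\lfloor t_i/2\rfloor},\qquad i=1,\dots,k,$$
where $x_0=x_k=x$. Eliminating $x_1,\dots,x_{k-1}$ leaves the single relation
$$x=(c_1^{u_1}\cdots c_k^{u_k})\;x^{\pm1}\;(c_1^{v_1}\cdots c_k^{v_k})^{-1},\qquad \{u_i,v_i\}=\{\lceil t_i/2\rceil,\lfloor t_i/2\rfloor\}.$$
Replace $c_i$ by its inverse whenever $t_i<0$. Since $|t_i|\ge3$, we then have $u_i,v_i\ge1$ and $u_i+v_i\ge3$, and Lemma 3 applies. ∎

**Lemma 6.** *The group $\pi_1X(\alpha)$ is indecomposable for every allowable path $\alpha$.*

*Proof.* Suppose first that $m\ge3$, and induct on $\sum g_i$, starting from Lemma 5. If $\alpha$ is not leftmost, choose $i$ with $g_i$ maximal. Then $g_i\ge4$ and the adjacent terms equal $g_i-1$, so lowering $g_i$ by $2$ preserves (1). This gives an allowable path $\alpha^-$ with a single box between $\alpha^-$ and $\alpha$. That box is not at an end of its row, so its twist number $t$ is nonzero. We have
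$$X(\alpha)=X(\alpha^-)\cup_Q W,$$
where $Q$ is the twice punctured disk on the left side of the box.

The planar surface of $\alpha^-$ has $m+1\ge4$ boundary curves, so $\pi_1Q$ is a free factor of its group. By induction and Lemma 4, $\pi_1Q$ injects into $\pi_1X(\alpha^-)$. In $\pi_1W$ the two generators of $\pi_1Q$ become $x$ and $x'$. Since $t\ne0$, formula (2) shows that these elements of the free group $\langle x,c\rangle$ do not commute. They therefore generate a subgroup freely, and $\pi_1Q$ injects on this side too. Thus
$$\pi_1X(\alpha)=\pi_1X(\alpha^-)*_{\pi_1Q}\pi_1W .$$
As $\pi_1W$ is free of rank two and $\pi_1Q$ is not cyclic, Lemma 2 completes the induction.

If $m=1$, then $X(\alpha)$ is the exterior of the connected sum of the $(2,a_{1j})$ torus links given by the boxes on the left of $\alpha$. Its group is obtained by amalgamating their groups, one after another, along infinite cyclic meridian subgroups. Each of these groups has nontrivial center, since $a_{1j}\neq 0$, and so is not a nontrivial free product. The first is nonabelian, since $|a_{11}|\ge3$, and so is indecomposable. Lemma 2 again applies at each step. ∎

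*Proof of Theorem 1.* By Lemma 6 and the left-right symmetry of the hypotheses, $\pi_1X$ and $\pi_1X'$ are indecomposable. By Lemma 4, $P$ is $\pi_1$-injective on both sides, so
$$\pi_1E(L)=\pi_1X*_{\pi_1P}\pi_1X',$$
and both factors inject. Since $\pi_1P\ne1$, this group is indecomposable by Lemma 2. Hence $L$ is not split, that is, $E(L)$ is irreducible.

Both maps $\pi_1F\to\pi_1X\to\pi_1E(L)$ are injective, so $F$ is incompressible in $E(L)$. If $m\ge3$, then $F$ has genus $k\ge2$ and is not boundary parallel. If $m=1$, the two sides of the torus $F$ carry the subgroups $\pi_1X$ and $\pi_1X'$, each of which contains a nonabelian torus link group. So neither side is $T^2\times I$. Thus $F$ is essential, and by symmetry so is $F'$. ∎
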